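\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\w}{{\omega}}
\newcommand{\fix}{{\rm fix}}
\newcommand{\num}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof:} }
\begin{document}

\title{Cobordism of prequantized manifolds with compact symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For a compact Lie group $G$, the cobordism ring of prequantized symplectic $G$-manifolds maps to the even-dimensional bordism ring of stably complex $G$-manifolds with a line bundle. This map is an isomorphism if and only if the center of $G$ has codimension at most one. In particular the theorem of Ginzburg and Morava, which is the case of the trivial group, holds for every finite group. \end{abstract}

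\maketitle

\section*{\bf Introduction}

A prequantized manifold is a symplectic manifold whose form is the curvature of a connection on a line bundle, and its natural symmetries are those which act on the bundle and preserve the connection. Ginzburg \cite{Gi} called two symplectic manifolds cobordant when together they bound a manifold on which the two-form keeps maximal rank. He embedded the resulting ring in $MU_*B\T$, and Morava \cite[Th.\ 2.5]{Mo} proved that this embedding is an isomorphism; an independent proof by Baker is reported there. In the presence of a group action the usual practice, following Ginzburg, Guillemin and Karshon \cite{GGK1,GGK2}, has been to drop the condition on the rank. The relation then becomes topological, and for tori L\"u and Wang \cite{LW} have shown that it is detected by characteristic numbers.

Here I keep the rank condition, and find all the compact Lie groups $G$ for which Morava's theorem remains true. The result (Theorem 4.4) is that {\it the equivariant form
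$$\gamma_G : \B^G_{2*} \rightarrow \Omega^G_{2*}(B_G\T)$$
of Ginzburg's homomorphism is an isomorphism exactly when the center of $G$ has codimension at most one.} Thus it is an isomorphism for all finite groups, for their central extensions by tori, and for $O(2)$, but not for $SU(2)$ or $O(2)\times O(2)$.

The main difficulty is surjectivity for nonabelian finite groups. Morava's argument rests on a knowledge of generators for $MU_*$, and nothing comparable is available for such groups. Fine and Panov \cite{FP} dominate any oriented even-dimensional manifold by a symplectic one, but without a group action and without control of the degree. I will instead build symplectic representatives one isotropy stratum at a time, using the flexibility of contact structures to close up each stratum.

The first section contains the definitions, and the obstruction which excludes all other groups. The second proves injectivity. The third constructs symplectic representatives for finite group actions and for orbifolds, and the fourth passes to groups of positive dimension and concludes the proof.

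\section*{\bf \S 1 The equivariant homomorphism and an obstruction}

\noindent{\bf 1.1} Let $G$ be a compact Lie group, $G^0$ its identity component, and $C$ the identity component of its center. Forms, metrics, connections and orientations on $G$-manifolds are understood to be invariant.

A {\it prequantized $G$-manifold} is a closed oriented $G$-manifold $M^{2n}$ with a Hermitian $G$-line bundle $\LL$ and a connection whose Chern form $\w$ is nondegenerate. As in \cite{Gi,Mo}, the orientation need not be that of $\w^n$. A null-cobordism is a compact oriented $G$-manifold with boundary $M$, over which the bundle and connection extend with Chern form of rank $2n$ everywhere. The kernel of this form is an oriented line field transverse to the boundary. Flowing along it gives collars, so cobordisms can be glued, and we obtain a graded ring $\B^G_{2*}$.

A {\it unitary structure} on $M$ is an invariant complex structure on $TM\oplus\R^k$, with trivial action on $\R^k$, up to homotopy and stabilization. Bordism of unitary $G$-manifolds is a $G$-homology theory $\Omega^G_*$ \cite{Co}. Let $B_G\T$ be the classifying space for $G$-line bundles. A complex structure compatible with $\w$, counted on each component with the sign which compares the orientation to $\w^n$, defines the ring homomorphism $\gamma_G$.

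\num{1.2 Proposition} {\it If $\dim G/C\geq 2$, then $\gamma_G\otimes\Q$ is not surjective.}

\pf First, $G$ has a closed subgroup $H$ such that $E=\g/{\mathfrak h}$ is a nonzero complex representation of $H$ with $E^H=0$. If $G^0$ is not abelian, a maximal torus will do. Otherwise $G$ acts on $\g$ through a finite group. If all its nontrivial elements were reflections it would have order at most two, contrary to hypothesis; so some $g\in G$ has a nonreal eigenvalue, or has $-1$ as a multiple eigenvalue. The action is defined over $\Q$, so there is a $g$-invariant subtorus $T\neq G^0$ such that $g$ acts on $\g/{\mathfrak t}$ without fixed vectors, preserving a complex structure. Since $g$ has only finitely many fixed points on $G^0/T$, some power of $g$ lies in $T$. Let $H$ be generated by $T$ and $g$.

Let $M$ be a closed unitary $G$-manifold of dimension $\dim E$, with a line bundle $\LL$. Consider the points whose stabilizer is $H$, whose orbit is open, and at which $H$ acts trivially on $\LL$. They are isolated points of the unitary manifold $M^H$, so they have signs; let $\nu(M,\LL)$ be the sum of these signs.

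This is a bordism invariant. For suppose that such an orbit lies in the boundary of $W$, with $W/G$ connected, and hence an interval. If the other end of the interval were a singular or exceptional orbit, its stabilizer would be transitive on the unit sphere of the slice, with $H$ the stabilizer of some vector $v$. An element taking $v$ to $-v$ would normalize $H$ and reverse the one-manifold $W^H$. This is impossible, because the normalizer preserves the unitary structure of $W^H$. Thus $W=G/H\times I$, and its two ends cancel.

Now $\nu>0$ on $G/H$ with the trivial line bundle. On a prequantized manifold no point is counted, since $\LL$ would be trivial, and $\w$ exact, on the closed symplectic manifold $G/H$. \qed

\num{1.3} The remaining groups are those which satisfy
$$\dim G/C\leq 1\;. \leqno(*)$$
For these $G^0$ is a torus, and $\g={\mathfrak c}\oplus\s$, where $\s$ is either zero or a line on which $G$ acts by a nontrivial sign. In the second case $\s$ is tangent to a normal circle, and the kernel $G'$ of the sign is a subgroup of index two whose identity component is central.

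For the sake of the inductions below, manifolds will carry a {\it decoration}, meaning a finite list of complex $G$-vector bundles, which is required to extend over all bordisms. General position for invariant sections is applied one orbit type at a time, beginning with the largest stabilizers. On a Hermitian bundle $N$ with connection, $b=\pi|v|^2$ denotes the normalized square length and $\theta_N$ the angular form. Thus $b\theta_N$ is smooth, and $d(b\theta_N)$ is the sum of the standard form on the fibers and a horizontal curvature term of size $O(b)$.

The following remark plays the part of \cite[\S 2.2]{Mo}. It applies to all the bordism theories used below, absolute or relative.

\num{1.4 Lemma} {\it Let $M$ have dimension at most $2n$, let $E$ be one of the bundles on $M$, and let $\A$ be a line bundle on whose fibers all stabilizers act trivially. Then
$$\sum_{k=0}^{n+1}(-1)^k\binom{n+1}{k}[M,E\otimes\A^k]=0\;.$$}

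\pf The bundle $\A$ is generated by invariant sections, so it is classified by an invariant map to $\C P_\infty$. The cell filtration of $\C P_\infty$ is split by products with the fundamental classes of the $\C P_i$, so $[M,E,\A]$ is a sum of products $[M_i,E_i]\times[\C P_i,{\mathcal O}(1)]$ with $i\leq n$. It is therefore enough to prove the formula for $[\C P_i,{\mathcal O}(k)]\in MU_*\C P_\infty$. This class is detected by its Chern numbers, which are polynomials in $k$ of degree at most $i$. \qed

\section*{\bf \S 2 Cobordisms of maximal rank}

\noindent{\bf 2.1} I begin with a construction which goes back to Hamrick and Ossa \cite{HO}; cf.\ \cite{Co}. Let $S\subset C$ be a circle, and let $Y$ be a compact unitary $G$-manifold on which all $S$-stabilizers have order at most $j$. Then $S/\Z_j$ acts freely on $P=Y^{\Z_j}$. Put $Q=P/S$, and let $\Lambda\to Q$ be the line bundle of $S$-weight $-j$ whose circle bundle is $P$.

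Any complex $G$-bundle on $P$ is the pullback of a canonical $G$-bundle on $Q$ with $S$-weights in $[0,j)$: its fiber is spanned by the sections of those weights along an orbit. In this way the decoration descends to $Q$, and the normal bundle of $P$ descends to a bundle $N$ with weights in $(0,j)$. Since $TP=TQ\oplus\R$, the unitary structure descends as well, and we can attach the unitary handle
$$D(\Lambda)\times_QD(N)$$
to $Y\times I$ along a neighborhood of $P$. On the new end all $S$-stabilizers have order less than $j$; if $j=1$ the new end is empty. I will call this {\it crossing the $j$th wall}. A subtorus of $C$ which acts trivially on $Y$ acts trivially on the handle.

Write $\fix_S(M)$ for the bordism class of the fixed set $M^S$ together with its normal bundle and decoration, and similarly $\fix_C(M)$.

\num{2.2 Lemma} {\it {\rm i)} The homomorphisms $\fix_S$ and $\fix_C$ are injective on bordism. This remains true for manifolds mapping to a $G$-space on which $C$ acts trivially.

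{\rm ii)} If $Y$, as above, bounds a manifold without $S$-fixed points, then $(Q,\Lambda\oplus N)$ bounds.}

\pf If $\fix_S(M)=0$, attaching the disk bundle over a null-bordism removes the fixed points. Crossing the walls in decreasing order then leaves the empty manifold. An $S$-invariant map descends to $Q$, so it extends over the handles. For $C$, use one circle at a time, treating the normal bundle as part of the decoration. For ii), cross the walls of order greater than $j$ in the null-bordism $W$. This does not change its boundary, and afterwards $W^{\Z_j}/S$ has boundary $Q$. \qed

\num{2.3} Assume $(*)$. Call a two-form $\eta$ of rank $2n$ on an oriented $G$-manifold of dimension $2n+1$ {\it admissible} if it vanishes on the orbits; it need not be closed. Since $G^0$ is abelian, Chern forms and derivatives of invariant one-forms always vanish on the orbits.

A {\it germ} is a closed oriented even-dimensional $G$-manifold $M$ with an admissible form on $TM\oplus\R$. The extra summand is a normal direction, with coordinate $t$, and the kernel is not required to be transverse to $M$. The boundary of an admissible manifold is a germ, and a homotopy of germs is an admissible form on a cylinder. A germ has a unitary structure, because its kernel is oriented.

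The fixed set $P\subset M$ of a central subgroup is again a germ, with a symplectic normal bundle $N$. Suppose that $P$ bounds an admissible manifold $(F,\eta_F)$ over which $N$ extends. Then
$$M\times I\;\cup\;D(N|_F)\ \text{ carries an admissible form extending the given germ.} \leqno(\dagger)$$
Indeed $\eta_F+d(b\theta_N)$ is admissible near the zero section. It agrees with the given form at the points of $P$, so we can interpolate linearly between the two near $P$.

\num{2.4 Proposition} {\it A decorated germ which bounds a unitary manifold $W$ bounds an admissible one.}

\pf We prove this for manifolds on which a subtorus $T\subset C$ acts trivially, by descending induction on $T$.

If $T=C$ the orbits have dimension at most one, and only the rank matters. Let $J$ be the complex structure on $TW\oplus\R^{2k+1}$, standard on $\R^{2k}$ near the boundary. Suppose $k\geq1$, and let $e_1,e_2$ be the last two basis vectors. On a $d$-dimensional component of $W^H$ the section $Je_1$ takes values in a sphere of dimension $d+2k-1>d$. By general position it avoids $-e_2$, so $J$ can be rotated, relative to the boundary, until $Je_1=e_2$. Thus $J$ reduces to $TW\oplus\R$, and the restriction of a compatible two-form to $TW$ has maximal rank.

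Otherwise choose a circle $S\subset C$ not contained in $T$. By induction $M^S=\partial W^S$ bounds an admissible manifold with trivial $TS$-action, over which its normal bundle extends. Discard the closed components, so that the extended bundle has no new $TS$-weights. By $(\dagger)$ we may now assume that $M$ has no $S$-fixed points. It remains to cross the walls admissibly, and by $(\dagger)$ again it is enough to extend the germ of $P=M^{\Z_j}$ over $D(\Lambda)$.

Let $\dim P=2m$, let $\xi$ generate $S$, and choose a one-form $\theta$ on $P$ with $\theta(\xi)=1$. Write
$$\eta=\theta\wedge\tau+\sigma\;,\qquad \eta^m=\sigma^m+m\,\theta\wedge\tau\wedge\sigma^{m-1}\;,$$
where $\tau=\iota_\xi\eta$ and $\sigma$ are forms on the oriented rank $2m$ bundle $TQ\oplus\R$, both vanishing on orbits. Over an orbit-type stratum $Z$ of $P$, the form $\tau$ is a section of $T^*(Z/G)\oplus\R$. By general position we may therefore assume that it has no zeros, and then $\tau\wedge\sigma^{m-1}$ has none. Choose a one-form $\kappa$ on $TQ\oplus\R$ with $\tau\wedge\kappa\wedge\sigma^{m-1}>0$, and make three linear homotopies:

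\medskip
\noindent i) add a large multiple of $\tau\wedge\kappa$ to $\sigma$; this preserves $\tau\wedge\sigma^{m-1}$, and makes $\sigma^m>0$;

\noindent ii) move $\tau$ to $dt$; this preserves $\sigma^m$;

\noindent iii) move $\sigma$ to its restriction $\sigma_Q$ to $TQ$; this preserves $dt\wedge\sigma^{m-1}\neq0$.
\medskip

\noindent All three pass through admissible forms. The result $\theta\wedge dt+\sigma_Q$ extends over $D(\Lambda)$ as the admissible form $\pm\theta\wedge db+\sigma_Q$. \qed

\bigskip The next step is an equivariant form of McDuff's $h$-principle \cite{McD}, obtained by induction over orbit types as in \cite{Bi}. I use Gromov's convex integration theorem \cite[Ch.\ 18]{EM}: a formal solution of an open ample first-order relation, holonomic near a closed set, is homotopic relative to that set to a genuine solution.

\num{2.5 Proposition} {\it If $G$ satisfies $(*)$, then $\gamma_G$ is injective.}

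\pf Suppose $\gamma_G[M]=0$. By 2.4, $M$ bounds an admissible $(W,\eta)$ over which $\LL$ extends. Extend the connection so that its Chern form $\w$ equals $\eta$ on a collar. We will change $\eta$ through admissible forms, and the connection by invariant one-forms, until $\w=\eta$ everywhere.

Suppose that they agree near a closed set $W_0$ which is the union of a collar and some orbit types. Let $H$ be a maximal stabilizer in the complement, and put $Z=(W-W_0)^H$. Then $N_GH/H$ acts freely on $Z$, and $GZ$ is a closed submanifold of $W-W_0$. The subbundle $TZ\subset TW$ has a unique $H$-invariant complement, which is orthogonal to it for every invariant two-form. The kernel of $\eta$, being oriented, lies in $TZ$. So on each component, $\eta|_Z$ has maximal rank $2m=\dim Z-1$.

The $N_GH$-invariant one-forms $\beta$ on $Z$ are the sections of a vector bundle over $Z/N_GH$, and $\beta\mapsto d\beta$ maps their one-jets onto the two-forms which vanish on orbits. Thus $\eta|_Z$ lifts to a formal solution of the open relation $(\w+d\beta)^m\neq0$. This relation is vacuous if $m=0$, and it is ample in general. For along a principal subspace the two-form is $\sigma+\tau\wedge\mu$, with $\sigma,\tau$ fixed and $\mu\in T^*_xZ$ arbitrary, and the relation fails where
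$$\sigma^m+m\,\sigma^{m-1}\wedge\tau\wedge\mu=0\;.$$
The linear part of this equation is contraction with the bivector dual to $\sigma^{m-1}\wedge\tau$, so it has even rank. The set of solutions is therefore empty, or everything, or of codimension at least two.

Convex integration gives a compactly supported $\beta$, and a compactly supported admissible homotopy from $\eta|_Z$ to $\w|_Z+d\beta$. Extend $\beta$, and the change in $\eta$, by zero on the invariant complement, then over $GZ$ by translation, and then to a thin tubular neighborhood by pullback. Cut off $\beta$ and the homotopy parameter. We have now arranged that $\eta|_Z=\w|_Z$.

Since both forms vanish on orbits, $\eta-\w$ pulls back to zero on $GZ$. The radial homotopy operator of the tubular neighborhood then provides an invariant one-form $\lambda$ with $d\lambda=\eta-\w$ at the points of $GZ$. Cut it off and add it to the connection. Now $\eta=\w$ at those points, and linear interpolation makes $\eta$ equal to $\w$ near them. None of these steps changes anything near $W_0$, and there are finitely many orbit types. \qed

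\section*{\bf \S 3 Symplectic representatives for orbifolds}

A {\it cap} for a closed cooriented contact manifold $P$ is a compact symplectic manifold with boundary $P$, whose form near the boundary is $d(a\alpha_P)$, where $\alpha_P$ is a contact form and $a\geq1$ is a collar coordinate. By rescaling and adding a piece of the symplectization we can prescribe $\alpha_P$. Caps were constructed for Stein boundaries by Lisca and Mati\'c \cite{LM}, and in general by Conway and Etnyre \cite{CoE} and Lazarev \cite{La}. I will follow their methods, with the additional requirement that a principal bundle should extend. Its structure group $K$ is any compact Lie group, possibly disconnected.

\num{3.1 Lemma} {\it If $V$ is a Weinstein domain with a principal $K$-bundle, then $\partial V$ has a cap over which the bundle extends.}

\pf We first approximate $BK$ by the method of Godeaux and Serre; cf.\ \cite{Ek}. Embed $K_\C$ in $SL_r$, and let it act on $\PP=\PP((M_r(\C)\oplus\C)^k)$ by left multiplication on the matrices. Let $O\subset\PP$ be the set where some matrix is invertible and some scalar coordinate is nonzero. It is a union of nonvanishing loci of invariants, $K_\C$ acts freely on it, and its complement has codimension at least $k$. So $O/K_\C$ is a smooth open subset of the projective quotient $\PP/\!/K_\C$, with complement of codimension at least $k-\dim K$.

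A generic linear section $\Gamma$ of complex dimension $d<k-\dim K$ lies in $O/K_\C$. By the Lefschetz theorem for smooth quasiprojective varieties \cite[II.1.2]{GM}, the map
$$\Gamma\rightarrow O/K_\C\rightarrow BK\times\C P_\infty$$
is $d$-connected. The hyperplane class of $\Gamma$ comes from the second factor. Taking $d>\dim V$, we find that our bundle is induced by a map $f:V\to\Gamma$ which kills that class.

We may take $V$ connected. It can be deformed to a Stein domain, and then through Stein domains so that $f$ becomes homotopic to a holomorphic map \cite[Th.\ 13.5 and \S 8.7]{CE}; cf.\ \cite{FS}. This does not change the contact boundary. So let $V=\{\phi\leq0\}$, with $\phi$ strictly plurisubharmonic and $f$ holomorphic on $V'=\{\phi<2\delta\}$. Two approximation theorems \cite[Th.\ 1.1, 1.6]{DLS} apply after decreasing $\delta$. By the first, due to Stout, $V'$ is a Runge domain in a smooth affine variety. By the second, $f$ can be uniformly approximated by holomorphic maps whose graphs lie in algebraic varieties of the same dimension. Replace $f$ by such a map.

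Since $V$ is polynomially convex, there are regular functions $p_i$, with $p_0$ a nonzero constant, which define a projective embedding $p$ of the affine variety, and such that $u=\log\sum|p_i|^2$ is negative on $V$ and positive on $\{\phi=\delta\}$. Let $Z$ be obtained from the Zariski closure of $(p,f)(V')$ by normalizing and resolving singularities. It is a projective manifold containing $V'$ as an open set, and $p$ and $f$ extend over it. The two hyperplane classes vanish on $V'$ and the exceptional divisors miss $V'$, so $Z$ has a K\"ahler form $\w_Z$ with a primitive $\mu$ on $V'$.

For large $c$, the regularized maximum of $\phi$ and $cu$ equals $\phi$ near $V$ and $cu$ near $\{\phi=\delta\}$. Its $dd^c$ extends, by a multiple of the pulled back Fubini--Study form, to a closed semipositive form $\w_0$ on $Z$ which is positive on $V'$. Let $\chi$ be supported in $V'$ and equal to one near $V$. For small $\epsilon>0$,
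$$\w_0+\epsilon(\w_Z-d(\chi\mu))$$
is symplectic, and equals $dd^c\phi$ near $V$. The closure of $Z-V$ is the required cap. \qed

\num{3.2 Proposition} {\it {\rm i)} A closed contact manifold $P$ with a principal $K$-bundle, whose class in $MU_*BK$ is zero, has a cap over which the bundle extends.

{\rm ii)} The group $MU_{2m}BK$ is spanned by closed symplectic manifolds.}

\pf Part i) is clear in dimension one, so let $\dim P=2m-1\geq3$. Write $P\prec P'$ if there is a Weinstein cobordism from $P$ to $P'$ over which the bundles extend, and let $\approx$ be the equivalence relation this generates. Two isotropic spheres are generically disjoint, so two Weinstein handles can be attached at once. It follows by induction, as in \cite{La,CoE}, that equivalent manifolds have a common upper bound. If $P\approx\emptyset$ we thus have $P\prec\partial V$ for a Weinstein domain $V$ with a bundle, and 3.1 gives the cap. To prove that $P\approx\emptyset$ I use three known results.

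\medskip
\noindent a) Every almost contact structure on a closed connected manifold is homotopic to an overtwisted contact structure, unique up to isotopy \cite{BEM}. [In dimension three this is Eliashberg's theorem.]

\noindent b) Every closed connected contact manifold is obtained from the standard sphere by isotropic surgeries and their inverses \cite{CoE}.

\noindent c) An almost complex elementary cobordism of dimension $2m\geq4$ and index at most $m$, with an overtwisted contact structure on each component of its negative end, has a Weinstein structure in the given homotopy class \cite[Th.\ 13.1]{CE}.
\medskip

By b), a contact sphere with the trivial bundle is equivalent to $\emptyset$, so connected sum with it preserves equivalence classes. The map $SO(2m)/U(m)\to SO/U$ is $(2m-1)$-connected. Hence every unitary structure on a connected $(2m-1)$-manifold comes from an almost contact structure, which is unique up to connected sum with an almost contact sphere. By a), a closed unitary manifold with a bundle therefore determines an equivalence class of contact manifolds. An elementary bordism has index at most $m$ when read from one of its two ends, so by c) this class is a bordism invariant. This proves i).

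For ii), let $M$ be unitary of dimension $2m>0$. Its structure reduces to $TM\oplus\R^2$, so by Gromov's theorem for open manifolds \cite{EM} it comes from a contact structure on $M\times\R$. Honda and Huang have shown that a closed cooriented hypersurface in a contact manifold can be $C^0$-approximated by a convex one \cite{HH,EP}. Thus $M$ is the union of two Liouville domains $V_\pm$ along a common contact boundary; cf.\ \cite{Ba,Br}. The unitary structure is that of $V_+$ on one piece and the negative of that of $V_-$ on the other, and across the boundary it changes only by a fixed path of complex structures on a trivial summand. By i) this boundary has a cap $X$ over which the bundle extends, and
$$[M]=[V_+\cup X]-[V_-\cup X]\;. \eqno\square$$

\num{3.3} Now let $G$ be any compact Lie group, and fix a closed connected normal subgroup $G_1$. By an {\it orbifold} I mean a $G$-manifold all of whose stabilizers have identity component $G_1$, with its geometry taken transverse to the orbits. Thus its dimension is that of the orbit space, its tangent bundle is the normal bundle to the orbits, and its forms are the basic ones. Decorations are still arbitrary $G$-bundles. If $G_1=G^0$, an orbifold is simply a manifold with an action of the finite group $G/G^0$.

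A {\it family} is a set of subgroups with identity component $G_1$, closed under conjugation and under passage to smaller such subgroups. For families $\F\supset\F'$, let $\Omega_*[\F,\F']$ be the bordism group of compact decorated unitary orbifolds whose stabilizers lie in $\F$, and on the boundary in $\F'$. Triples of families have the usual exact sequence \cite{CF}.

Suppose that $\F-\F'$ is the conjugacy class of one subgroup $H$. A class is then determined by the closed stratum $P$ of orbits of type $G/H$, with its normal bundle $N$ and its decoration. This is a bundle over the manifold $P/G$ whose fiber is an orbit with a list of Hermitian $G$-bundles. The automorphisms of such a fiber form a compact Lie group $K$, and so
$$\Omega_d[\F,\F']\cong\bigoplus MU_{d-2\,{\rm rank}\,N}(BK)\;,$$
summed over the types of fiber. Since $BK$ has no rational homology in odd degrees, this is a torsion group when $d$ is odd.

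A {\it convex domain} is a compact symplectic orbifold $(U^{2n},\w)$ whose boundary, possibly empty, carries a one-form $\alpha$ with
$$\alpha\wedge((1-s)\,d\alpha+s\,\w)^{n-1}>0\quad\text{for } 0\leq s\leq1\;. \leqno(\ddagger)$$
This is the notion of weak filling in \cite{MNW}. The next lemma removes one stratum from the boundary. Its effect on the contact structure is related to Gromov's contact blow-up \cite{Gr}.

\num{3.4 Lemma} {\it Let $\F-\F'$ be the conjugacy class of $H$.

{\rm i)} Let $U$ be a convex domain with boundary stabilizers in $\F$, such that $[\partial U]=0$ in $\Omega_{2n-1}[\F,\F']$. After rescaling, $U$ lies in a convex domain $U'$ whose stabilizers belong to $\F$ outside $U$, and to $\F'$ on the boundary.

{\rm ii)} The group $\Omega_{2n}[\F,\F']$ is spanned by convex domains.}

\pf Let $Y=\partial U$. The stratum $P\subset Y$ is a contact suborbifold, with contact form $\alpha_P$ and normal bundle $N$. By hypothesis $P/G$ bounds over $BK$, for each type of fiber. Write the class of $\w|_P$ as a real combination of the Chern classes of $r$ line bundles on $P/G$. The colimit of the groups $MU_{\rm odd}(BK\times B\T^r)$ under the power maps of $\T^r$ is
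$$MU_{\rm odd}(BK\times K(\Q^r,2))=MU_{\rm odd}(BK)\;,$$
so $P/G$ still bounds when equipped with suitable powers of these line bundles. By 3.2, $P$ has a cap $(X,\w_X)$, with all stabilizers conjugate to $H$, over which $N$, the decoration, and the class of $\w|_P$ extend.

Choose a one-form $\zeta$ on $X$ equal to $a\alpha_P$ near the boundary. After a small change of $\w_X$ in the interior, the class of $\w_X-d\zeta$ in $H^2(X/G,P/G;\R)$ is rational. So for arbitrarily large $k$ there is a line bundle $\A_k$ on $X/G$ whose local connection forms are primitives of $k\w_X$, and equal $ka\alpha_P$ in a trivialization near the boundary. Give $N$ a connection pulled back from $P$ near the boundary, and let $\theta_k$ be the angular form of $N_k=N\otimes\A_k$. On the total space of $N_k$ put
$$\w_k=\w_X+d(b\theta_k)\;.$$
Its horizontal part is $(1+kb)\w_X+O(b)$, with an error independent of $k$, so for large $k$ it is symplectic everywhere.

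On the sphere bundle $\{b=1\}$ put $\alpha_k=\zeta+\theta_k$. The forms $(1-s)\,d\alpha_k+s\,\w_k$ descend to the projective bundle $\PP(N_k)=\PP(N)$. There they equal $k\w_X$ plus forms which are independent of $k$ and standard on the fibers. Thus $\alpha_k$ and $\w_k$ satisfy $(\ddagger)$ for large $k$.

To attach this piece we work in the symplectization $((0,\infty)\times Y,\,t\alpha)$. By the contact neighborhood theorem, the cone over a neighborhood of $P$ is
$$\{(a',v)\in(0,\infty)\times N\;|\;b<\delta a'\}\;,\quad\text{with Liouville form}\quad a'\alpha_P+b\theta_N\;.$$
Put $a=a'/(1+kb)$. If $k>2/\delta$, the set $\{a\geq1\}$ is closed in the symplectization and is a copy of $[1,\infty)\times N$. On it the Liouville form is
$$a\alpha_P+b(\theta_N+ka\alpha_P)\;,$$
which near $a=1$ is the primitive $\zeta+b\theta_k$ of $\w_k$. We can therefore replace this set by $(N_k,\w_k)$.

The hypersurface $\{b=1\}$ meets each Liouville ray over a punctured neighborhood of $P$ once, transversally. Extend its part in $\{b\leq\delta a'/2\}$ to a section of the symplectization over $Y-P$. After the replacement this section closes up, by the sphere bundle of $N_k$, to a compact hypersurface $Y'$. The Liouville form and $\alpha_k$ fit together to a form satisfying $(\ddagger)$ on $Y'$. Since $N^H=0$, the stabilizers of $Y'$ lie in $\F'$.

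Let $(\Theta,\w_\Theta)$ be the compact region between a low level $\{t_0\}\times Y$ and $Y'$. It retracts onto $Y\cup_PX$, so $\w|_Y$ extends to a closed form $\beta$ on $\Theta$, pulled back from $Y$ near that level. By $(\ddagger)$ the form $\epsilon\w|_Y+d(t\alpha)$ is symplectic on $[0,t_0]\times Y$ for every $\epsilon>0$. This collar joins $(U,\epsilon\w)$ to $(\Theta,\w_\Theta+\epsilon\beta)$, and for small $\epsilon$ the union is the convex domain $U'$.

For ii), 3.2 shows that the group is spanned by pairs $(X,N)$ with $X$ closed and symplectic, and we may take $\w_X$ integral on $X/G$. The calculation above, with $\zeta=0$, shows that the disk bundle of $N\otimes\A_k^i$ is a convex domain for large $k$ and all $i\geq1$. By 1.4, $(X,N)$ is an integer combination of these. \qed

\num{3.5 Proposition} {\it Every closed decorated unitary orbifold $M$ of even dimension is bordant to the difference of two closed symplectic orbifolds.}

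\pf Let $\F_0$ be the family generated by the stabilizers of $M$; it has finitely many conjugacy classes. I claim that for every family $\F\subset\F_0$ there are convex domains $U_\pm$ with
$$[M]=[U_+]-[U_-]\in\Omega_{2n}[\F_0,\F]\;.$$
For $\F=\F_0$ the group is zero, and the case $\F=\emptyset$ is the proposition. Suppose that the claim holds for $\F$, and remove a maximal conjugacy class to get $\F'$. In the exact sequence
$$\Omega_{2n}[\F,\F']\rightarrow\Omega_{2n}[\F_0,\F']\rightarrow\Omega_{2n}[\F_0,\F]\stackrel{\partial}{\rightarrow}\Omega_{2n-1}[\F,\F']$$
the element $\partial[U_+]=\partial[U_-]$ has some finite order $q$. Adding $q-1$ copies of $U_-$ to both domains makes it zero. By 3.4 i) the classes $[U_\pm]$ then lift to classes of convex domains $U'_\pm$ in $\Omega_{2n}[\F_0,\F']$. The error $[M]-[U'_+]+[U'_-]$ comes from $\Omega_{2n}[\F,\F']$, and by 3.4 ii) it is a difference of convex domains. \qed

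\section*{\bf \S 4 Hamiltonian and prequantized representatives}

A {\it Hamiltonian} $G$-manifold here is a symplectic one with a moment map; for the present its form need have no relation to its decoration. Signs are chosen so that the moment map of a circle increases in the directions of positive weight. Walls can be crossed symplectically by a local version of Lerman's cut \cite{Le}, as in \cite{NP}:

\num{4.1 Lemma} {\it Let $S$ be a central circle, and $X$ a compact decorated Hamiltonian $G$-manifold. Suppose that the moment map $\Phi$ of $S$ is constant, and has positive outward derivative, along an invariant union $Y$ of boundary components, where the $S$-stabilizers have order at most $j$. Then $X$ can be prolonged past $Y$ to a new end of the same kind, with stabilizers of order less than $j$. The only new fixed set is $Q$, with the normal bundle $\Lambda\oplus N$ and the decoration of $2.1$.}

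\pf Let $\Phi(Y)=0$, and prolong $X$ by a collar. By the symplectic neighborhood theorem, a neighborhood of $P=Y^{\Z_j}$ is modeled on
$$(P\times_QN)\times\R\;,\qquad \w_Q+d(t\theta+b\theta_N)\;,$$
where $\w_Q$ is the reduced form and $\theta$ is a connection on $P$. Here $\Phi=t+q(v)$, and $q$ is positive definite because the weights of $N$ are positive. The circle $S/\Z_j$, acting on the factor $P$ alone, acts freely and commutes with $G$; its moment map is proportional to $t$.

For small $c>0$ the set $\{t\geq c,\ \Phi\leq2c\}$ is compact in the model. So we can cut $\{\Phi\leq2c\}$ by this second circle along $t=c$, discarding $t>c$. The cut locus is part of the total space of $N\to Q$, and its normal bundle is $\Lambda$. Away from $Q$ its $S$-stabilizers have order less than $j$. The decoration passes to the cut because in the model it is pulled back from $Q$. \qed

\num{4.2 Proposition} {\it If $G$ satisfies $(*)$, every closed decorated unitary $G$-manifold $M$ of even dimension is bordant to a difference of Hamiltonian ones.}

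\pf Again we work with manifolds on which a subtorus $T\subset C$ acts trivially, by descending induction on $T$.

\medskip\noindent{\it The inductive step.} Let $S\subset C$ be a circle not contained in $T$. By induction $\fix_S(M)$ is a combination of pairs $(F,N)$ with $F$ Hamiltonian. [The conditions that $T$ act trivially on $N$, and that $N^S=0$, are locally constant; components of a bordism on which they fail are discarded.] Split $N=N_+\oplus N_-$ by the signs of the $S$-weights. The fiberwise moment map on
$$\PP(N_-\oplus\C)\times_FN_+$$
is proper and bounded below. Let $X$ be a regular sublevel set containing all the fixed points. It is Hamiltonian for the coupling form plus a large multiple of the form of $F$. Its fixed data consist of $(F,N)$ and of terms with fewer negative weights. By induction on the number of negative weights,
$$\fix_S(M)=\sum\pm\,\fix_S(X_i)\;,$$
where the $X_i$ are Hamiltonian, with boundaries as in 4.1.

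This equation implies that $Y=\sum\pm\,\partial X_i$ bounds a manifold without $S$-fixed points: remove the fixed sets from $M$ and the $X_i$, and glue in the sphere bundle over a bordism between them. Let $j$ be the largest order of an $S$-stabilizer on $Y$, and apply 4.1 to every $X_i$. By 2.2 ii) the new fixed data add up to zero, so the equation is preserved. After at most $j$ such steps the $X_i$ are closed, and then $[M]=\sum\pm[X_i]$ by 2.2 i).

\medskip\noindent{\it The case $T=C$.} If $C=G^0$ this is 3.5, so the proposition is proved for groups with central identity component. Otherwise let $S$ be the normal circle tangent to $\s$, with generator $\xi$. The proposition is known for $G'$, so we may work modulo classes induced from $G'$.

By 3.5 with $G_1=G^0$, the $S$-fixed data of $M$ are a combination of pairs $(F,N)$ with $F$ symplectic. The bundle $\PP(N\oplus\C)$ is Hamiltonian. Its fixed set consists of $F$ and the projectivized weight bundles $\PP(N_w)$, and $G-G'$ exchanges $w$ with $-w$. Subtracting these manifolds, we may assume that $M^S$ is the disjoint union of two closed sets $F_\pm$ exchanged by $G-G'$.

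Let $\Sigma$ be the closed set of points whose stabilizer is not contained in $G'$; it misses $M^S$. Identify $\s$ with $\R$, and let $J$ be the complex structure on $TM\oplus\R^k$, taken orthogonal and with $k$ large. At a point of $\Sigma$ the vector $J\xi$ transforms by the sign character, so it is tangent to $M$, and it is normal to the orbit. A linear function on the slice gives a local equivariant map $h$ to $\s$ with $dh(J\xi)>0$. All equivariant maps to $\s$ vanish on $\Sigma$, so this inequality survives patching by an invariant partition of unity. Off $\Sigma$ the stabilizers act trivially on $\s$, and transversality is unobstructed. We obtain an equivariant map $h:M\to\s$ with regular value $0$, such that $h(F_\pm)=\pm1$ and $dh(J\xi)>0$ on $\Sigma$.

On $P=h^{-1}(0)$ the vectors $J\xi$ and $\nabla h$ are both orthogonal to $\xi$. They do not point in opposite directions near $\Sigma$, nor, by general position in the $\R^k$ directions, elsewhere. So we can rotate $J$ until they point in the same direction. The orthogonal complement of the complex line of $\xi$ now makes $P$ a unitary orbifold, with $G_1=C$. A neighborhood of $P$ is $P\times\s$, with the unitary structure obtained by adding $\s\otimes\C$ to that of the orbifold.

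By 3.5 there is an orbifold bordism $W$ from $P$ to a difference $P_+-P_-$ of symplectic orbifolds. If $\theta$ is an $\s$-valued connection, a slab $P_\pm\times[-\delta,\delta]$ in $P_\pm\times\s$ is Hamiltonian for $\w+d(t\theta)$, the sign of $t$ being chosen to match the unitary structure. Close one end of it $G'$-equivariantly by repeated use of 4.1, and the other end by translation. This gives closed Hamiltonian $G$-manifolds $Z_\pm$. Attaching $W\times[-\delta,\delta]$ shows that $M-Z_++Z_-$ is bordant to a manifold with a nowhere vanishing equivariant map to $\s$. Such a manifold is induced from $G'$. \qed

\num{4.3 Proposition} {\it If $G$ satisfies $(*)$, then $\gamma_G$ is surjective.}

\pf By 4.2 it is enough to treat $[Z,\LL]$, where $Z^{2n}$ is closed and Hamiltonian and $\LL$ is any $G$-line bundle. Such bundles are classified by $H^2_G(Z;\Z)$ \cite{LMS}. After perturbing and rescaling the equivariant symplectic form, we may thus assume that it is the Chern form of a $G$-line bundle $\A$. Replace $\A$ by a high power. Then $[Z,\LL\otimes\A^k\otimes\chi]$ lies in the image of $\gamma_G$ for all $k\geq1$ and all characters $\chi$ of $G$.

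Let $\Phi:Z\to\s$ be the $\s$-component of the moment map of $\A$, and let $F$ run over the $G$-orbits of components of $Z^C$. The group $C$ acts on $\A|_F$ by a character. A power of that character extends to $G$: take the determinant of a representation on which $C$ acts by it. So after passing to a power of $\A$ there are characters $\chi_F$ of $G$ such that the moment map of $\A\chi_F^{-1}$ vanishes on $F\cap\Phi^{-1}(0)$. The identity components of stabilizers then act trivially on this bundle along that set. After passing to a further power, all stabilizers act trivially on it in a neighborhood of that set.

Now form the class
$$x=\Big[Z,\ \LL\cdot\prod_F(1-\A\chi_F^{-1})^{n+1}\Big]\;,$$
meaning the integer combination obtained by expanding the product. Let $\bar x$ be its image in
$$\Omega^G_{2n}(B_G\T\times(D(\s),S(\s)))\;,$$
which is a natural summand of the bordism of $B_G\T\times S^{\s}$. Deform the constant map to a large multiple of $\Phi$. By excision, the contribution of $F$ to $\fix_C(\bar x)$ is carried by a small neighborhood of $F\cap\Phi^{-1}(0)$, where it is killed by the factor indexed by $F$, according to 1.4. So $\bar x=0$ by 2.2 i).

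If $\s=0$ this says that $x=0$. Since $[Z,\LL]$ is the constant term of $x$, and every other term involves a positive power of $\A$, the proposition follows in that case. If $\s\neq0$ then $S(\s)=G/G'$, and by exactness $x$ is induced from $G'$. It lies in the image of $\gamma_G$ by the first case, and we conclude in the same way. \qed

\num{4.4 Theorem} {\it Let $G$ be a compact Lie group. The homomorphism
$$\gamma_G:\B^G_{2*}\rightarrow\Omega^G_{2*}(B_G\T)$$
is an isomorphism if and only if the center of $G$ has codimension at most one. For every other group it fails to be surjective, even rationally.}

\pf Combine 1.2, 2.5 and 4.3. \qed

\bigskip For a finite group the argument gives a little more. The construction in 3.5 uses only subgroups of the original stabilizers, so that, for example, a free action is represented by free symplectic actions. Moreover 2.4 and 2.5 put the form of maximal rank on the given bordism, without any surgery. For the groups excluded by the theorem I have not determined the image of $\gamma_G$, and I do not know whether it is always injective.

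\end{document}
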